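# Model-based compressive sensing with the optimal log log approximation factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraniuk, Cevher, Duarte and Hegde showed that O(k) linear measurements suffice for robust recovery of signals in ℝⁿ that are close to k-tree-sparse. The best known uniform ℓ₁/ℓ₁ approximation factor with O(k) measurements is O(√log(n/k)). We reduce it to O(log log(n/k)), with an efficient decoder, and prove that this is optimal for k ≥ log₂(n/k). This answers a question of Indyk in the negative. We also obtain a constant factor from O(k(log log(n/k))²) measurements, improving the bound O(k log(n/k)/log log(n/k)) of Indyk and Razenshteyn. The construction extends to every sparsity model.

## 1. Introduction

A *model* is a nonempty family $\mathcal M$ of subsets of $[n]$, each of size at most $k$, where $k\ge1$. A vector is *$\mathcal M$-sparse* if its support lies in a member of $\mathcal M$. Put
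$$\sigma(x)=\min_{T\in\mathcal M}\|x_{T^c}\|_1 .$$
In the *tree model* $\mathcal T_k$, the coordinates are the $n=2^{h+1}-1$ nodes of a complete binary tree, and the members are the rooted subtrees with $k$ nodes. The Catalan bound gives $|\mathcal T_k|\le4^k$. The symbol $\lesssim$ hides absolute constants, and $\log$ is the natural logarithm.

### Previous results

The main theorem of Baraniuk, Cevher, Duarte and Hegde [1, Theorem 5] says the following for trees. Suppose that, for every $j$, the $\ell_2$ error of the best $j$-node tree approximation of $x$ is at most $Gj^{-\nu}$, with $\nu$ sufficiently large. Then $O(k)$ measurements with noise $e$ determine $x$ up to $\ell_2$ error
$$O_\nu\big(\|e\|_2+Gk^{-\nu}(1+\log\lceil n/k\rceil)\big).$$

Later work removed the decay assumption and asked for an *instance-optimal* guarantee. This means a matrix $A\in\mathbb R^{m\times n}$ and a decoder $\Delta$ such that
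$$\|x-\Delta(Ax)\|_1\le C\,\sigma(x)\qquad\text{for all }x\in\mathbb R^n. \tag{1}$$
To my knowledge, the best results for $\mathcal T_k$ are these.

* Indyk and Price [2] reanalysed the scheme of [1] and obtained $m=O(k)$ with $C=O(\sqrt{\log(n/k)})$.
* Indyk and Razenshteyn [3] obtained $C=3+\varepsilon$ with $m=O\big(\varepsilon^{-2}k\log(n/k)/\log\log(n/k)\big)$ for $k=\omega(\log n)$, using exhaustive search. Bah, Baldassarre and Cevher [4] gave an efficient decoder for such expander matrices.

Other work, such as [5], improves the running time.

Indyk asked whether $m=O(k)$ and $C=O(1)$ can hold together (Question 15 of the 2011 Bertinoro list; see [3]). The measurement bound of [3] is tight for matrices with the model-based RIP-1 property. However, I know of no earlier lower bound superlinear in $k$ for (1) itself.

### New results

**Theorem 1.** There is an absolute constant $c_0$ with the following property. Let $\mathcal M$ be any model, and put
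$$K=k+\lceil\log_2|\mathcal M|\rceil,\qquad \Lambda=\log\log(16+n/K).$$
For every $m\ge c_0K$ there is a random $m\times n$ matrix $A$, whose columns have expected squared norm at most 2, such that the following hold with probability at least $1-2^{-K}$.

**(a)** For all $x$ and $e$, an algorithm given $y=Ax+e$ produces a convergent sequence of $\mathcal M$-sparse vectors $x^i$ with
$$\|x-x^i\|_1\lesssim\Big(1+\Lambda\sqrt{K/m}\Big)\sigma(x)+\sqrt K\,\|e\|_2+2^{-i}\sqrt K\,\|y\|_2 .$$
Each iteration approximately solves one second-order cone program of polynomial size and makes one projection onto $\mathcal M$. The algorithm needs no bound on $\sigma(x)$ or $\|e\|_2$.

**(b)** If $0<\varepsilon\le1$ and $m\ge c_0K\Lambda^2/\varepsilon^2$, then (1) holds with $C=3+\varepsilon$ for an exhaustive-search decoder.

For trees, $K\le3k$, and the projection is a standard polynomial-time dynamic program. Put
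$$L=\min\{k,\ \log_2(n/k)\}.$$
Nodes of depth at least $k$ lie in no member of $\mathcal T_k$ and can be given zero columns. Hence for trees $\Lambda$ can be replaced by $\log(2+L)$, up to constants.

**Theorem 2.** There are absolute constants $c,L_0>0$ with the following property. Suppose $L\ge L_0$, and some $m\times n$ matrix and some decoder satisfy (1) for $\mathcal T_k$ with $C\ge1$. Then $d=m/k\ge1$ and
$$C\ \ge\ \frac{c\,\log L}{d\,\log^2(2d)} .$$

**Corollary.** Consider the tree model with $L\ge L_0$.

1. For every sufficiently large fixed integer $d$, the best factor in (1) with $dk$ measurements is $\Theta_d(\log L)$.
2. For every fixed $C>3$, the least number of measurements for (1) is $O_C(k\log^2L)$ and $\Omega_C\big(k\log L/(\log\log L)^2\big)$.

For $k\ge\log_2(n/k)$ the comparison is as follows.

| Quantity | Previous upper bound | New upper bound | New lower bound |
|---|---|---|---|
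| $C$, when $m=O(k)$ | $\sqrt{\log(n/k)}$ | $\log\log(n/k)$ | $\log\log(n/k)$ |
| $m/k$, when $C=O(1)$ | $\log(n/k)/\log\log(n/k)$ | $(\log\log(n/k))^2$ | $(\log\log(n/k))^{1-o(1)}$ |

The first row is tight. I do not close the gap in the second row, and the constants are not optimized. Theorem 1 does not use RIP-1, so the lower bound of [3] does not apply to it.

### Methods

For the upper bound, we hash the coordinates into about $\log\log(n/K)$ nested partitions. Every model set can be isolated by disjoint cells of total description length $O(K)$. Because the cells are disjoint, the tail of the signal is charged only once. The cell sums are recovered by weighted $\ell_1$ minimization, in the spirit of Rauhut and Ward [6]. They are combined by a variant of Lepski's method [7], inside the model-based hard thresholding iteration of [1].

For the lower bound, we follow the maximum of a random functional over subtrees of growing height. This resembles the growth arguments for majorizing measures [8]. At some scale the maximum barely grows, so many tree-sparse signals nearly maximize the functional. Tools from convex geometry then show that the measurements of these signals cluster, which contradicts stable recovery.

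## 2. The measurement matrix

Let $u_*\ge1$ be the least power of two with $K2^{u_*}\ge n$. The *levels* are $u=1,2,4,\dots,u_*$. Their number $S$ satisfies $S\lesssim\Lambda$.

Independently give each $j\in[n]$ a uniform label in $[K]$ and a string of uniform random bits. For a level $u<u_*$, two coordinates lie in the same *cell of level $u$* if they have the same label and the same first $u$ bits. The cells of level $u_*$ are the singletons.

These partitions are nested, and level $u$ has at most $K2^u$ cells. Cells of different levels are regarded as distinct. Write $u(I)$ for the level of a cell $I$, and $I(j,u)$ for the cell of level $u$ containing $j$.

Define a linear map $H$ into the space of vectors indexed by cells, and a norm on that space, by
$$(Hx)_I=u(I)^{-1/2}\sum_{j\in I}x_j,\qquad \|z\|_\omega=\sum_I\sqrt{u(I)}\,|z_I| .$$
Then
$$\|Hx\|_\omega\le S\|x\|_1. \tag{2}$$

Let $\Phi$ have $m$ rows and independent $N(0,1/m)$ entries, and set
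$$A=\Phi H .$$
Each column of $A$ has expected squared norm $\sum_u1/u\le2$.

Let $\mathcal M_3$ be the family of unions of three members of $\mathcal M$, with repetitions allowed. Then $|\mathcal M_3|\le2^{3(K-k)}$. For $j\in T\in\mathcal M_3$, let $u_T(j)$ be the least level $u$ with $I(j,u)\cap T=\{j\}$.

The *isolating cells* $I(j,u_T(j))$, $j\in T$, are pairwise disjoint. Indeed, two intersecting cells are nested, and the larger one would contain two elements of $T$.

**Lemma 3.** With probability at least $1-2^{-K-1}$,
$$\sum_{j\in T}u_T(j)\le131K\qquad\text{for all }T\in\mathcal M_3. \tag{3}$$

*Proof.* Fix and order $T$. Define the *overlap* of two coordinates to be 0 if their labels differ, and otherwise the length of the common prefix of their strings. Let $\ell_j$ be the largest overlap of $j$ with an earlier element of $T$. Let $\ell_j^*$ be its largest overlap with any other element of $T$. Empty maxima are 0.

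For $b\ge1$, group the elements of $T$ by label and first $b$ bits. A group of size $g\ge2$ has $g$ elements with $\ell_j^*\ge b$ and $g-1$ elements with $\ell_j\ge b$. Summing over groups and over $b$ gives $\sum\ell_j^*\le2\sum\ell_j$. Since $u_T(j)\le2\ell_j^*+1$, we obtain
$$\sum_j u_T(j)\le4\sum_j\ell_j+3K .$$

Conditionally on the earlier elements, $\Pr(\ell_j\ge b)\le3k/(K2^b)\le3\cdot2^{-b}$ for $b\ge1$. The conditional mean of $2^{\ell_j/2}$ is therefore at most $1+3\sum_{b\ge1}2^{-b/2}<16$. Markov's inequality gives
$$\Pr\Big(\sum_j\ell_j\ge32K\Big)\le16^{3K}2^{-16K}=2^{-4K}.$$
A union bound over $\mathcal M_3$ finishes the proof. ∎

Fix labels and strings satisfying (3). Put
$$s=10^7K,\qquad r=\sqrt m/10 .$$
We take $c_0$ large enough that $r\ge8\sqrt s$. The *weight* of a set $W$ of cells is $\sum_{I\in W}u(I)$.

We use two standard facts about a matrix $\Gamma$ with $m$ rows and independent $N(0,1)$ entries (see [9] and [10, Chapter 9]). Each holds with probability at least $1-e^{-t^2/2}$.

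* For a fixed set $Z$ of unit vectors, $\inf_{z\in Z}\|\Gamma z\|_2\ge\sqrt{m-1}-\mathbb E\sup_{z\in Z}\langle g,z\rangle-t$, where $g$ is standard Gaussian. This is Gordon's theorem.
* On a fixed subspace of dimension $q$, the norm of $\Gamma$ is at most $\sqrt m+\sqrt q+t$.

**Lemma 4.** With probability at least $1-2^{-K-1}$ over $\Phi$, the following hold.

(i) If $\|z\|_\omega\le r\|z\|_2$, then $\|z\|_2\le2\|\Phi z\|_2$.

(ii) Let $R>0$, and let $v$ be supported in a member of $\mathcal M_3$ with $\|v\|_1\le R$. Then $Hv=z'+z''$, where the support of $z'$ has weight at most $3s$, and
$$\|z''\|_2\le\sqrt2\,R/\sqrt s,\qquad\|\Phi z''\|_2\le3R/\sqrt s .$$

*Proof.* (i) For a unit vector $z$ with $\|z\|_\omega\le r$,
$$\langle g,z\rangle\le2r+\Big(\sum_I\big(|g_I|-2\sqrt{u(I)}\big)_+^2\Big)^{1/2}.$$
For $a\ge0$ we have $\mathbb E(|g_I|-a)_+^2\le e^{-a^2/2}$. So the sum has mean at most $K\sum_{u\ge1}(2/e^2)^u\le K$, and the expected supremum is at most $2r+\sqrt K\le\sqrt m/4$. Gordon's theorem with $t=\sqrt m/8$ gives (i), with failure probability at most $e^{-m/128}$.

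(ii) Let $T\in\mathcal M_3$ contain the support of $v$. For $j\in T$ put $b_j=\lfloor s|v_j|/R\rfloor$, so that $\sum b_j\le s$. Call $I(j,u)$ *fine* if $u\ge u_T(j)$ and $u>b_j$. A fine cell contains exactly one element of $T$.

Let $z''$ be the restriction of $Hv$ to the fine cells, and put $z'=Hv-z''$. The remaining cells that meet $T$ have total weight at most $\sum_j(u_T(j)+2b_j)\le3s$.

We have $z''=\sum_{j\in T}v_jh_j$, where $h_j$ equals $u(I)^{-1/2}$ on the fine cells $I$ containing $j$ and is zero elsewhere. The $h_j$ have disjoint supports, so
$$\|z''\|_2^2\le\sum_j\frac{2v_j^2}{b_j+1}\le\frac{2R^2}{s}.$$

The span of the $h_j$ has dimension at most $3K$ and depends only on $T$ and $(b_j)$. The number of such spans is at most
$$2^{3(K-k)}\binom{s+3k}{3k}\le2^{3K+s}.$$
Except with probability $2^{3K+s}e^{-m/8}$, the matrix $\Phi$ has norm at most 2 on all of them. This gives (ii). For large $c_0$, the two failure probabilities sum to at most $2^{-K-1}$. ∎

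## 3. Proof of Theorem 1

Assume the conclusions of Lemmas 3 and 4. The rest of the proof is deterministic.

Choose $T^*\in\mathcal M$ attaining $\sigma=\sigma(x)$. Put $x^*=x_{T^*}$ and $\xi=x-x^*$, so that $\|\xi\|_1=\sigma$. Define
$$\mathcal E=8\sigma+\sqrt s\,\|e\|_2+2\sqrt s\,S\sigma/r .$$
Then $\mathcal E\lesssim(1+\Lambda\sqrt{K/m})\sigma+\sqrt K\|e\|_2$.

### One step of the decoder

The inputs are $y$, an $\mathcal M$-sparse vector $x^\circ$, and a number $R>0$.

1. Find $\hat z$ satisfying $\|\Phi\hat z-(y-Ax^\circ)\|_2\le4R/\sqrt s$, with $\|\hat z\|_\omega$ within $R$ of the minimum under this constraint.
2. Put $\eta=R/\sqrt{sK}$ and $\theta_{j,u}=\sqrt u\,\hat z_{I(j,u)}$. For each $j\in[n]$, start with the value 0. For $u=1,2,4,\dots,u_*$ in this order, move the value to the nearest point of $[\theta_{j,u}-u\eta,\ \theta_{j,u}+u\eta]$. Call the final value $\tilde v_j$.
3. Put $w=x^\circ+\tilde v$. Choose $T^+\in\mathcal M$ maximizing $\|w_{T^+}\|_1$, and output $x^+=w_{T^+}$.

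**Lemma 5.** Suppose $R\ge\mathcal E$ and $\|x^*-x^\circ\|_1\le R$. Then step 1 is feasible, and every possible output satisfies $\|x^*-x^+\|_1\le R/2$.

*Proof.* **Cell sums.** Put $v=x^*-x^\circ$, and write $Hv=z'+z''$ as in Lemma 4(ii). The vector $z=z'+H\xi$ is feasible, because
$$\|y-Ax^\circ-\Phi z\|_2=\|\Phi z''+e\|_2\le4R/\sqrt s .$$

Let $p=\hat z-z$, so that $\|\Phi p\|_2\le8R/\sqrt s$. Let $W$ be the support of $z'$. From $\|z+p\|_\omega\le\|z\|_\omega+R$, Cauchy–Schwarz and (2), we get
$$\|p\|_\omega\le2\|p_W\|_\omega+2\|z_{W^c}\|_\omega+R\le2\sqrt{3s}\,\|p\|_2+2S\sigma+R .$$

If $\|p\|_\omega\le r\|p\|_2$, then Lemma 4(i) gives $\|p\|_2\le16R/\sqrt s$. Otherwise, since $2\sqrt{3s}\le r/2$, the last display gives $\|p\|_2\le(4S\sigma+2R)/r\le3R/\sqrt s$. In both cases,
$$\zeta:=\hat z-H(v+\xi)=p-z''\quad\text{satisfies}\quad\|\zeta\|_2\le18R/\sqrt s. \tag{4}$$

**Coordinates.** Let $T^\circ\in\mathcal M$ contain the support of $x^\circ$, and put $T=T^*\cup T^\circ\cup T^+\in\mathcal M_3$. For $j\in T$, write $u_j=u_T(j)$ and $I_j=I(j,u_j)$, and put
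$$\beta_j=\|\xi_{I_j}\|_1+\frac1{4\eta}\sum_{u\ge u_j}\zeta_{I(j,u)}^2 .$$

For $u\ge u_j$, the cell $I(j,u)$ lies in $I_j$ and meets $T$ only in $j$. Since $v$ is supported in $T$,
$$|\theta_{j,u}-v_j|\le\|\xi_{I_j}\|_1+\sqrt u\,|\zeta_{I(j,u)}|\le u\eta+\beta_j .$$
Thus every interval used for $j$ from level $u_j$ onward contains a point within $\beta_j$ of $v_j$.

Let $Y$ be the interval with centre $v_j$ and radius $\beta_j+2u_j\eta$. After level $u_j$, the running value lies in $Y$. Projecting a point of $Y$ onto an interval that meets $Y$ keeps it in $Y$. Hence $\tilde v_j\in Y$.

The cells $I_j$ are disjoint, so $\sum_j\beta_j\le\sigma+\|\zeta\|_2^2/(4\eta)$. By (3) and (4),
$$\|w_T-x^*\|_1=\|(\tilde v-v)_T\|_1\le\sigma+(81+262)R\sqrt{K/s}\le R/4 .$$

**Projection.** By the choice of $T^+$,
$$\|w_T-x^+\|_1\le\|w_{T\setminus T^*}\|_1\le\|w_T-x^*\|_1 .$$
The triangle inequality gives $\|x^*-x^+\|_1\le R/2$. ∎

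### Proof of (a)

Put $x^0=0$ and $R_i=2^{-i}\sqrt s\,\|y\|_2$. If $y=0$, let all iterates be 0. Otherwise, run the step on $(x^i,R_i)$. If it is feasible and $\|x^+-x^i\|_1\le3R_i/2$, set $x^{i+1}=x^+$. If not, set $x^{i+1}=x^i$.

By construction,
$$\|x^{i'}-x^i\|_1\le3R_i\qquad(i'\ge i), \tag{5}$$
so the sequence converges.

We claim that $\|x^*\|_1\le\max(R_0,\mathcal E)$. If not, apply Lemma 5 with $x^\circ=0$ and $R=\|x^*\|_1$. Then $\hat z=0$ is feasible and optimal, and it yields $x^+=0$. This contradicts the lemma. The claim also settles the case $y=0$.

As long as $R_i\ge\mathcal E$, induction and Lemma 5 show that $\|x^*-x^i\|_1\le R_i$, that the step is accepted, and that $\|x^*-x^{i+1}\|_1\le R_{i+1}$. At the first index with $R_i<\mathcal E$, if there is one, we therefore have $\|x^*-x^i\|_1\le\mathcal E$. By (5), all later iterates are within $4\mathcal E$ of $x^*$. So for every $i$,
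$$\|x-x^i\|_1\le\sigma+4\mathcal E+R_i .$$
This proves (a). ∎

### Proof of (b)

Let $v\in\ker A$. Lemma 4(i) and (2) give $\|Hv\|_2\le S\|v\|_1/r$. For $T\in\mathcal M_3$, use its disjoint isolating cells $I_j$, Cauchy–Schwarz and (3) to get
$$\|v_T\|_1\le\|v_{T^c}\|_1+\sum_{j\in T}\sqrt{u_T(j)}\,|(Hv)_{I_j}|\le\|v_{T^c}\|_1+\tau\|v\|_1 . \tag{6}$$
Here $\tau=\sqrt{131K}\,S/r$, which is at most $\varepsilon/8$ for large $c_0$.

The decoder finds $x'$ minimizing $\sigma(x')$ subject to $Ax'=Ax$, and outputs a best $\mathcal M$-sparse approximation $\hat x$ of $x'$. Put $\xi'=x'-\hat x$, so that $\|\xi'\|_1\le\sigma$.

Apply (6) to $v=x-x'$ and a set $T\in\mathcal M_3$ containing the supports of $x^*$ and $\hat x$. Since $v_{T^c}=(\xi-\xi')_{T^c}$, we get $\|v\|_1\le4\sigma/(1-\tau)\le8\sigma$. Therefore
$$\|x^*-\hat x\|_1\le\|v_T\|_1+\|(\xi-\xi')_T\|_1\le\|\xi-\xi'\|_1+\tau\|v\|_1\le(2+\varepsilon)\sigma .$$
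Adding $\|x-x^*\|_1=\sigma$ proves (b). ∎

## 4. Two geometric lemmas

Sections 4 and 5 do not use the auxiliary notation of Sections 2 and 3.

Let $D$ be the Euclidean unit ball of $\mathbb R^m$, let $\gamma$ be the standard Gaussian measure, and let $G\sim\gamma$. Write $B^\circ$ for the polar of $B$, and $N(P,Q)$ for the least number of translates of $Q$ that cover $P$. We use two published theorems.

**Pisier's theorem** ([11]; stated in this form in [12, (1.14)]). There is an absolute constant $c_P\ge1$ such that, for every $3/2\le\alpha<2$, every symmetric convex body in $\mathbb R^m$ has an invertible linear image $B$ with
$$\max\{N(B,tD),\,N(D,tB),\,N(D,tB^\circ)\}\le\exp\Big(\frac{c_P\,m}{(2-\alpha)\,t^\alpha}\Big)\qquad(t\ge1).$$

**Duality of entropy** (Artstein, Milman and Szarek [13, Theorem 1]). There are absolute constants $a,b>0$ such that, for every symmetric convex body $Q$ and every $t>0$,
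$$N(Q^\circ,atD)\le N(D,tQ)^b .$$

We also use three classical inequalities.

* Dudley's bound: $\mathbb E\sup_{p\in P}\langle G,p\rangle\lesssim\int_0^\infty\sqrt{\log N(P,tD)}\,dt$.
* Anderson's inequality: $\gamma(Q+y)\le\gamma(Q)$ for symmetric convex $Q$.
* The shift inequality: $\gamma(Q+y)\ge e^{-\|y\|_2^2/2}\gamma(Q)$ for symmetric $Q$.

The first lemma provides a position whose losses depend only on the ratio $m/\kappa$.

**Lemma 6.** Let $1\le\kappa\le m$ and $\lambda=2+\log(m/\kappa)$. Every symmetric convex body in $\mathbb R^m$ has an invertible linear image $B$ such that
$$N(D,\tau B)\le e^\kappa\qquad\text{and}\qquad\gamma(wB^\circ)\ge e^{-2\kappa}$$
for some positive $\tau\lesssim\sqrt{\lambda m/\kappa}$ and $w\lesssim\lambda^{3/2}\sqrt m$.

*Proof.* Apply Pisier's theorem with $\alpha=2-1/\lambda$. Put $M=c_P\lambda m$ and $\tau=(M/\kappa)^{1/\alpha}\ge1$. Then $N(D,\tau B)$ and $N(D,\tau B^\circ)$ are at most $e^\kappa$. Since $\log\tau\lesssim\lambda$, we have $\tau^{2-\alpha}\lesssim1$, and so $\tau^2\lesssim M/\kappa$.

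For $t\le1$ we have $\log N(B,tD)\le M+m\log(3/t)$. Dudley's bound gives
$$w_0:=\mathbb E\sup_{p\in B\cap\tau D}\langle G,p\rangle\lesssim\sqrt M\Big(1+\int_1^\tau t^{-\alpha/2}dt\Big)\le\sqrt M\big(1+\tau^{1-\alpha/2}\log\tau\big)\lesssim\lambda^{3/2}\sqrt m .$$

By Markov's inequality, with probability at least $1/2$,
$$G\in2w_0(B\cap\tau D)^\circ\subset2w_0(B^\circ+\tau^{-1}D).$$
The last set is covered by at most $e^\kappa$ translates of $4w_0B^\circ$. Anderson's inequality gives $\gamma(4w_0B^\circ)\ge e^{-\kappa}/2\ge e^{-2\kappa}$. Take $w=4w_0$. ∎

The second lemma says that a set with many near-maximizers contains a large cluster. It assumes no bound on the diameter of the set, which is needed for the sharp dependence on $C$.

**Lemma 7.** There is an absolute constant $c_1$ with the following property. Let $(p_J)_{J\in\mathcal J}$ be a finite family in $\mathbb R^m$. Put
$$F(g)=\max_J\langle g,p_J\rangle,\qquad\phi_J(g)=F(g)-\langle g,p_J\rangle .$$
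Let $J$ be uniform on $\mathcal J$ and independent of $G$. Suppose that $\Pr(\phi_J(G)\le\delta)\ge e^{-\kappa}$, where $\delta>0$ and $\kappa\ge1$. Then some Euclidean ball of radius $c_1\delta/\sqrt\kappa$ contains $p_J$ for at least an $e^{-c_1\kappa}$ fraction of the indices $J$.

*Proof.* Each $\phi_J$ is nonnegative, convex and positively homogeneous. Let $Z$ be a further independent standard Gaussian vector. The vectors $(Z\pm G)/\sqrt2$ are independent standard Gaussians. By Cauchy–Schwarz over $J$,
$$\Pr\big(\phi_J(Z+G)\le2\delta\ \text{ and }\ \phi_J(Z-G)\le2\delta\big)\ge e^{-2\kappa}.$$

Fix a value $Z=z$ for which the conditional probability is at least $e^{-2\kappa}$. Consider the set of pairs $(g,J)$ with both $\phi_J(z\pm g)\le2\delta$, and let $Q_0$ and $\mathcal J_0$ be its two projections. Then $\gamma(Q_0)\ge e^{-2\kappa}$ and $|\mathcal J_0|\ge e^{-2\kappa}|\mathcal J|$.

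For $J\in\mathcal J_0$, convexity gives $\phi_J(z)\le2\delta$. The second difference
$$\phi_J(z+g)+\phi_J(z-g)-2\phi_J(z)$$
does not depend on $J$, so it is at most $4\delta$ for $g\in Q_0$. It follows that
$$\phi_J(z+g)+\phi_J(z-g)\le8\delta\qquad\text{for all }g\in Q_0,\ J\in\mathcal J_0 .$$
Combine this with the identity
$$2\langle g,p_J\rangle=F(z+g)-F(z-g)-\phi_J(z+g)+\phi_J(z-g).$$
For every $g\in Q_0$ we obtain
$$|\langle g,p_J-p_{J'}\rangle|\le8\delta\qquad\text{for all }J,J'\in\mathcal J_0. \tag{7}$$

Let $Q$ be the set of all $g$ satisfying (7), intersected with a centred ball large enough that $\gamma(Q)\ge e^{-3\kappa}$. It is a symmetric convex body.

We pass from measure to covering as Kuelbs and Li do [14]. By the shift inequality, each translate $y+Q$ with $\|y\|_2\le\sqrt\kappa$ has measure at least $e^{-4\kappa}$. A maximal disjoint family of such translates shows that $N(\sqrt\kappa D,2Q)\le e^{4\kappa}$. Duality of entropy then gives
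$$N\big(Q^\circ,\,2a\kappa^{-1/2}D\big)\le e^{4b\kappa}.$$

By the definition of $Q$, the points $p_J$ with $J\in\mathcal J_0$ lie in one translate of $8\delta Q^\circ$. Hence some ball of radius $16a\delta/\sqrt\kappa$ contains $p_J$ for at least an $e^{-(2+4b)\kappa}$ fraction of all indices. ∎

## 5. Proof of Theorem 2

Fix an absolute constant $0<\eta\le1/2$ such that $(4c_1+1)\eta<(\log2)/64$, and put $\kappa=\eta k$. Since $k\ge L\ge L_0$, we may assume that $k$ is large and $\kappa\ge1$.

**Step 1: the quotient norm.** By (1), $\Delta(0)=0$. Hence $\|z\|_1\le C\sigma(z)$ for all $z\in\ker A$. In particular, $A$ is injective on the vectors supported in any one member of $\mathcal T_k$, so its rank is at least $k$. Deleting dependent rows only strengthens the desired bound, so we assume that $A$ has rank $m$.

Let $B$ be the image under $A$ of the unit ball of $\ell_1^n$, and let $\|\cdot\|_B$ be its norm. Every column $a_j$ of $A$ lies in $B$.

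If $x$ is tree-sparse and $Ax=Ax'$, then $\|x-x'\|_1\le C\sigma(x-x')\le C\|x'\|_1$. Therefore
$$\|Ax\|_B\ge\frac{\|x\|_1}{2C}\qquad\text{for all }\mathcal T_k\text{-sparse }x. \tag{8}$$

After multiplying $A$ on the left by an invertible matrix, we may assume that $B$ satisfies Lemma 6. Let $f$ be a standard Gaussian vector conditioned to lie in $wB^\circ$. Then $|\langle f,a_j\rangle|\le w$ for all $j$.

**Step 2: a scale with little growth.** Put $h'=\lfloor\log_2k\rfloor+\lfloor L/8\rfloor$, which is at most $h$. For an integer $0\le u\le h'$, a *$u$-block* is the set of the $2^u$ descendants at depth $h'$ of a node at depth $h'-u$. Define
$$\Psi(u)=\mathbb E\max_{j\in V}\langle f,a_j\rangle ,$$
where $V$ is a uniform $u$-block independent of $f$. All values of $\Psi$ lie in $[-w,w]$.

Let $\rho=\lceil1/\eta\rceil$, and let $q$ be the largest integer with $4\rho^q\le L/8$. Then $q\gtrsim\log L$. Among the heights $4,4\rho,\dots,4\rho^q$ there are two consecutive ones, $u$ and $v=\rho u$, with
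$$\Psi(v)-\Psi(u)\le2w/q .$$

Choose a power of two $t\ge1$ with $k/16<tv\le k/8$. Then $tu\le\kappa$ and $v+\log_2t\le h'$.

By averaging, there is a $(v+\log_2t)$-block such that the last displayed inequality still holds when both averages are restricted to blocks inside it. Let $V_1,\dots,V_t$ be its $v$-blocks. For $J=(j_1,\dots,j_t)\in\mathcal J:=V_1\times\dots\times V_t$, put
$$x_J=\frac1t\sum_{l=1}^te_{j_l},\qquad p_J=Ax_J ,$$
where $e_j$ is the $j$th standard basis vector.

**Step 3: the points $p_J$ do not cluster.** The support of $x_J-x_{J'}$ lies in a rooted subtree consisting of three parts:

* a path from the root to the top of the chosen block;
* the complete tree from there to the tops of the $V_l$;
* at most $2t$ paths of length $v$.

This subtree has at most $h'+2t+2tv\le k$ nodes, so (8) applies. If $J$ and $J'$ differ in $i$ positions, it gives $\|p_J-p_{J'}\|_B\ge i/(tC)$.

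Thus two points in one translate of $\frac1{4C}B$ have indices that differ in at most $t/2$ positions. Since $v\ge4$, the fraction of indices $J$ with $p_J$ in any one such translate is at most
$$\frac{2^t\,2^{tv/2}}{2^{tv}}\le2^{-tv/4}\le2^{-k/64}. \tag{9}$$

**Step 4: there are many near-maximizers.** In the notation of Lemma 7,
$$F(f)=\frac1t\sum_{l=1}^t\max_{j\in V_l}\langle f,a_j\rangle .$$
Independently for each $l$, and independently of $f$, choose a uniform $u$-block inside $V_l$. Let $j_l^*$ maximize $\langle f,a_j\rangle$ on that block, with ties broken by a fixed order. Put $J^*=(j_1^*,\dots,j_t^*)$.

By Step 2, $\mathbb E\,\phi_{J^*}(f)\le2w/q$. With $\delta=4w/q$, Markov's inequality gives $\Pr(\phi_{J^*}(f)\le\delta)\ge1/2$.

Given $f$, the index $J^*$ is uniform on a subset of $\mathcal J$ of density $2^{-tu}$. So if $J$ is uniform on $\mathcal J$ and independent of $f$, then $\Pr(\phi_J(f)\le\delta)\ge2^{-tu-1}$. Removing the conditioning in the definition of $f$ gives
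$$\Pr(\phi_J(G)\le\delta)\ge2^{-tu-1}e^{-2\kappa}\ge e^{-4\kappa}.$$

**Step 5: conclusion.** By Lemma 7, some translate of $c_1\delta\kappa^{-1/2}D$ contains $p_J$ for at least an $e^{-4c_1\kappa}$ fraction of the indices. Since $N(D,\tau B)\le e^\kappa$, some translate of $c_1\delta\tau\kappa^{-1/2}B$ contains $p_J$ for a fraction at least
$$e^{-(4c_1+1)\kappa}>2^{-k/64}.$$
Comparing with (9), we obtain
$$\frac1{4C}<\frac{c_1\delta\tau}{\sqrt\kappa}\lesssim\frac{\lambda^2m}{q\kappa}\lesssim\frac{d\log^2(2d)}{\log L}.$$
This proves Theorem 2. ∎

The Corollary follows from Theorems 1 and 2. For its first part, take $e=0$ and $\Delta(y)=\lim_ix^i$ in Theorem 1(a).

## 6. A remark on the ℓ₂ bound of [1]

For the power-law classes of [1], the logarithm quoted in Section 1 can be removed by a routine dyadic argument, for which I claim no novelty.

Let $\Phi$ be a normalized Gaussian matrix whose number of rows is a large constant times $k$. The Catalan bound and a union bound show that, with high probability, $\|\Phi z\|_2\lesssim2^{j/2}\|z\|_2$ for all $j\ge0$ and all $z$ supported on a rooted subtree with at most $3\cdot2^jk$ nodes.

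Let $x^{(j)}$ be a best $\ell_2$ tree approximation of $x$ with at most $2^jk$ nodes. With $G$ and $\nu$ as in Section 1 and $\nu>1/2$,
$$\|\Phi(x-x^{(0)})\|_2\le\sum_{j\ge0}\|\Phi(x^{(j+1)}-x^{(j)})\|_2\lesssim\sum_{j\ge0}2^{j/2}G(2^jk)^{-\nu}=O_\nu(Gk^{-\nu}).$$
Treating this term as noise in [1, Theorem 4] gives limiting $\ell_2$ error $O_\nu(\|e\|_2+Gk^{-\nu})$.

So $O(k)$ measurements lose no factor depending on $n$ for these classes. For the guarantee (1) on all signals, Theorems 1 and 2 show that the loss is of order exactly $\log L$.
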